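\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Einf}{\mathcal{E}_\infty}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\SHS}{\mathcal{SH}^{S^1}}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\Sm}{\mathcal{S}\mathrm{m}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\FFree}{\mathrm{FFree}}
\newcommand{\FEt}{\mathrm{FEt}}
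\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bir}{\mathrm{bir}}
\DeclareMathOperator{\Spec}{Spec}

\title{Strict commutativity at the characteristic via Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bachmann's theorem that $p$-local motivic stable homotopy theory in characteristic $p$ is canonically $\Z_{(p)}$-linear, by computing the action of Frobenius in two ways.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
There is a classical and very quick reason why $p$ is invertible on $K_n(\F_p)$ for $n>0$ \cite{Hiller,Kratzer}.
The Frobenius of $\F_p$ is the identity.
It also acts as the Adams operation $\psi^p$, which on these groups is a multiple of $p$.

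In this note we run such an argument for the motivic sphere spectrum.
The outcome is a short proof of the main theorem of \cite{Bachmann}, in which no coherence data have to be constructed.

\subsection{Main result}
For a commutative semiring $\Lambda$, let $\FFree_\Lambda$ be the category of finite free $\Lambda$-modules, with its tensor product.
Let $\Span(\Fin)$ be the $(2,1)$-category of spans of finite sets.
Counting the fibers of a span and extending scalars gives symmetric monoidal functors
\begin{equation}\label{eq:chain}
\Span(\Fin) \to \FFree_\NN \to \FFree_\Z \to \FFree_{\Z_{(p)}},
\end{equation}
which are essentially surjective and preserve finite sums.
A stable presentably symmetric monoidal $\infty$-category receives a sum-preserving symmetric monoidal functor from $\Span(\Fin)$, unique up to contractible choice \cite[\S5.1]{Harpaz}.
For the category $\SH(S)_{(p)}$ of $p$-local motivic spectra over a scheme $S$, we call this functor $c_S$.

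\begin{thm}\label{thm:main}
For every scheme $S$ over $\F_p$, the functor $c_S\colon \Span(\Fin) \to \SH(S)_{(p)}$ has a canonical symmetric monoidal extension along \eqref{eq:chain}.
More precisely, for $S=\Spec \F_p$ the space of symmetric monoidal extensions to $\FFree_{\Z_{(p)}}$ is contractible, and the extension for general $S$ is obtained by base change.
\end{thm}

The first sentence is \cite[Theorem 1.1]{Bachmann}.
By the second, our extension over $\F_p$ agrees with the one constructed there.

\subsection{Background}
Bachmann's proof begins with coherent finite \'etale transfers on $\SH(-)$, taken from the theory of framed correspondences.
He shows that \'etale classifying spaces of finite groups are $p$-locally stably contractible, using Sylow subgroups and Morel's computation of $[\1,\1]$.
He then localizes the mapping objects of an $\infty$-category enriched in presheaves, and controls this localization by means of motivic norms.
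None of these steps occurs in our proof.

He also points out \cite[\S1.2]{Bachmann} that the Hopkins--Morel isomorphism at $p$ would identify the endomorphism ring of the $p$-complete sphere over $\F_p$ with $H\Z_p$, and so explain linearity.
Bachmann and Hopkins have recently proved this isomorphism and computed all the $p$-complete stems \cite{BHop}.
Their argument is long, and it builds on \cite{Bachmann}.
Our point is that the endomorphism ring can be computed directly (Theorem \ref{thm:end}).

Several of our ingredients have appeared before.
Levine studies the weight zero stems through the fiber of $\1 \to M\Z$ in \cite{LevineComp}.
The Frobenius transformation on motivic spaces is used by Richarz and Scholbach \cite{RS}, who go on to invert $p$.
Lemma \ref{lem:divisible} is known: Garkusha proves a more precise version for framed correspondences, by the same Artin--Schreier deformation \cite[Lemma 1.2]{Garkusha}.
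The closest precedent we know for Proposition \ref{prop:key} is Geisser's theorem that, assuming resolution of singularities, mod $p$ Suslin homology is a birational invariant of smooth varieties \cite[\S3]{Geisser}.

\subsection{Where does the characteristic enter?}
Frobenius acts on every presheaf on smooth $\F_p$-schemes, and it acts trivially on sections over $\Spec \F_p$.
On the sphere $(\PP^1,\infty)$, on the other hand, it is divisible by $p$.
So $p$ is invertible on the sections over $\Spec \F_p$ of any motivic $S^1$-spectrum built from $\PP^1$-suspensions.
By Levine's work on the slice filtration \cite{Levine}, the fiber of the map from $\1$ to the motivic cohomology spectrum $M\Z$ is built in this way.
Hence $\map(\1,\1) \to H\Z$ is an equivalence modulo $p$, and it follows formally that this map has a unique $\Einf$-section after localizing at $p$.

Levine's theorem is the one substantial result that we quote.
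It holds over every perfect field, including $\mathbb C$, where Betti realization shows that the conclusion of Theorem \ref{thm:main} fails.
Everything that is special to characteristic $p$ is proved below from the definitions.

\subsection{Organization}
We carry out the two Frobenius computations in \S\ref{sec:frob} and deduce Theorem \ref{thm:main} in \S\ref{sec:main}.
This completes the proof.
The optional \S\ref{sec:complement} shows that, for the existence of the extension, Levine's theorem can be traded for finite \'etale transfers.

\subsection{Notation and conventions}
Let $k$ be a perfect field; except in Theorem \ref{thm:levine} we take $k=\F_p$.
Write $\Sm_k$ for the category of smooth separated $k$-schemes of finite type, and $\SHS(k)$ for the $\infty$-category of $\A^1$-invariant Nisnevich sheaves of spectra on $\Sm_k$.
Nisnevich descent is a condition on the empty scheme and on distinguished squares \cite[\S3.1]{MV}, so $\SHS(k)$ is closed under colimits in presheaves of spectra.
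In particular the functor
\[ \Gamma E := E(\Spec k) \]
from $\SHS(k)$ to spectra preserves colimits.

For $X \in \Sm_k$, let $[X] \in \SHS(k)$ be the motivic localization of the presheaf $\Sigma^\infty_+ \Hom(-,X)$.
We have $[X \times Y] \simeq [X] \otimes [Y]$.
Put $T = [\PP^1]/[\infty]$.
Inverting $T$ gives an adjunction $\sigma^\infty\colon \SHS(k) \rightleftarrows \SH(k) : \omega^\infty$, and $\Gamma\omega^\infty E$ is the mapping spectrum $\map(\1,E)$.
An object of $\SHS(k)$ is \emph{$1$-effective} if it lies in the localizing subcategory generated by the objects $[X] \otimes T$.
The same term is used in $\SH(k)$, with the generators $\sigma^\infty([X] \otimes T)$.

We write $\CAlg$ for the $\infty$-category of $\Einf$-ring spectra, $\Ss$ for the classical sphere spectrum, and $H\Lambda$ for classical Eilenberg--Mac\,Lane spectra.

\section{Frobenius on $S^1$-spectra}\label{sec:frob}
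Since $k = \F_p$, the absolute Frobenius $\phi_X\colon X \to X$ is a morphism in $\Sm_k$, natural in $X$.

\begin{lem}\label{lem:identity}
For every $X \in \Sm_k$, the map $[\phi_X]$ induces the identity of $\Gamma[X]$, up to homotopy.
\end{lem}
\begin{proof}
The natural transformation $\phi\colon \id_{\Sm_k} \to \id_{\Sm_k}$ gives every presheaf $E$ an endomorphism $\phi_E$, natural in $E$, which on $E(U)$ is pullback along $\phi_U$.
It is the identity on $\Gamma E$, because $\phi_{\Spec k} = \id$.
So it is enough to show that $\phi_{[X]} \simeq [\phi_X]$.

On $\Hom(-,X)$ our endomorphism sends $f\colon U \to X$ to $f \circ \phi_U = \phi_X \circ f$.
Thus on $P = \Sigma^\infty_+\Hom(-,X)$ it is the map induced by $\phi_X$.
By naturality, $\phi_{[X]}$ and $[\phi_X]$ become homotopic after composing with the localization map $P \to [X]$.
As $[X]$ is local, they are homotopic.
\end{proof}

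\begin{lem}\label{lem:divisible}
The endomorphism of $T$ induced by $\phi_{\PP^1}$ is homotopic to $p \cdot g$ for some $g\colon T \to T$.
\end{lem}
\begin{proof}
We work in the homotopy category.
A monic polynomial $f \in k[t]$ of positive degree defines an endomorphism of $(\PP^1,\infty)$, and hence of $T$.
The latter depends only on the degree: if $f_0,f_1$ are monic of the same degree, then $(1-s)f_0+sf_1$ is monic over $k[s]$ and defines an $\A^1$-homotopy fixing $\infty$.
So the translations $\tau_a = t+a$, for $a \in \F_p$, act as the identity on $T$, and we may replace $\phi_{\PP^1} = t^p$ by $\wp = t^p-t$.

For a subset $Z \subset \F_p = \A^1(k)$, put $T_Z = [\PP^1]/[\PP^1 \setminus Z]$ and let $q_Z\colon T \to T_Z$ be the quotient map.
If $Z = \{a\}$, then $\PP^1 \setminus Z \cong \A^1$, so $q_{\{a\}}$ is an equivalence.
If $Z$ and $Z'$ are disjoint, then their complements cover $\PP^1$, so $T_{Z \cup Z'} \to T_Z \oplus T_{Z'}$ is an equivalence by Zariski descent.
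Therefore the maps
\[ \pi_a\colon T_{\F_p} \to T_{\{a\}} \xrightarrow{q_{\{a\}}^{-1}} T \qquad (a \in \F_p) \]
exhibit $T_{\F_p}$ as a sum of $p$ copies of $T$.
Let $\iota_a\colon T \to T_{\F_p}$ be the corresponding inclusions.
From $\pi_a q_{\F_p} = \id$ we get $q_{\F_p} = \sum_a \iota_a$.
The translations also act on $T_{\F_p}$, and from $\pi_{a+b}\tau_a = \tau_a\pi_b = \pi_b$ we get $\iota_a = \tau_a\iota_0$.

Since $\wp^{-1}(0) = \F_p$, the polynomial $\wp$ induces a map $\bar\wp\colon T_{\F_p} \to T_{\{0\}}$.
Since $\wp(t+a) = \wp(t)$, we have $\bar\wp\tau_a = \bar\wp$.
Hence
\[ q_{\{0\}} \circ \wp = \bar\wp \circ q_{\F_p} = \sum_{a \in \F_p} \bar\wp\,\tau_a\,\iota_0 = p \cdot \bar\wp\,\iota_0, \]
and we take $g = q_{\{0\}}^{-1}\,\bar\wp\,\iota_0$.
\end{proof}

\begin{prop}\label{prop:key}
If $E \in \SHS(\F_p)$ is $1$-effective, then $p$ is invertible on $\Gamma E$.
\end{prop}
\begin{proof}
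As $\Gamma$ preserves colimits, the objects $E$ with $(\Gamma E)/p = 0$ form a localizing subcategory.
So we may assume that $E = [X] \otimes T$.
The quotient map $[X \times \PP^1] \to E$ has a section, because $X \times \infty$ is a retract of $X \times \PP^1$.
By Lemma \ref{lem:divisible}, this quotient map intertwines $[\phi_{X \times \PP^1}] = [\phi_X] \otimes [\phi_{\PP^1}]$ with $p \cdot ([\phi_X] \otimes g)$.
Lemma \ref{lem:identity}, applied to $X \times \PP^1$, now shows that $p \cdot ([\phi_X] \otimes g)$ is the identity on $\pi_*\Gamma E$.
Thus $[\phi_X] \otimes g$ induces an inverse of $p$.
\end{proof}

\section{Main result}\label{sec:main}
Let $M\Z \in \SH(k)$ be the motivic cohomology spectrum.
It is a commutative algebra.
The $\Einf$-ring $\map(\1,M\Z)$ is $H\Z$, since the weight zero motivic cohomology of a field is $\Z$, concentrated in degree $0$.
The following two statements were conjectured by Voevodsky.

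\begin{thm}[Levine]\label{thm:levine}
Let $k$ be any perfect field.
\begin{enumerate}
\item The fiber of the unit map $\1 \to M\Z$ is $1$-effective.
\item The functor $\omega^\infty\colon \SH(k) \to \SHS(k)$ preserves $1$-effective objects.
\end{enumerate}
\end{thm}

For (1) see \cite[Theorem 10.5.1]{Levine}, or \cite[Theorem B.4]{BHoy}.
For (2) see \cite[Theorem 9.0.3]{Levine}; a short proof, in the form stated here, is given in \cite[Theorem 5.1]{BE}.
Both statements are integral, and finite fields are allowed.

We return to $k = \F_p$, and write $R$ for the $\Einf$-ring $\map_{\SH(\F_p)}(\1,\1)$.

\begin{thm}\label{thm:end}
The map of $\Einf$-rings $R \to H\Z$ induced by $\1 \to M\Z$ is an equivalence modulo $p$.
\end{thm}
\begin{proof}
Its fiber is $\Gamma\omega^\infty F$, where $F$ is the fiber of $\1 \to M\Z$.
By Theorem \ref{thm:levine} the object $\omega^\infty F$ is $1$-effective, so Proposition \ref{prop:key} applies.
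\end{proof}

\begin{lem}\label{lem:lift}
Let $A \to B$ be a map of $p$-local $\Einf$-rings which is an equivalence modulo $p$.
Then
\[ \Map_\CAlg(H\Z_{(p)},A) \to \Map_\CAlg(H\Z_{(p)},B) \]
is an equivalence.
\end{lem}
\begin{proof}
Every prime is invertible on the fiber of $A \to B$.
Rationalization therefore does not change this fiber, which means that $A \simeq B \times_{B_\Q} A_\Q$.
If $C$ is a rational $\Einf$-ring, then $\Map_\CAlg(H\Z_{(p)},C) \simeq \Map_\CAlg(\Ss,C) \simeq *$, because $\Ss \to H\Z_{(p)}$ is a rational equivalence by Serre's finiteness theorem.
Apply this to $C = A_\Q$ and $C = B_\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:end} and Lemma \ref{lem:lift} give
\[ \Map_\CAlg(H\Z_{(p)},R_{(p)}) \simeq \Map_\CAlg(H\Z_{(p)},H\Z_{(p)}) \simeq *, \]
since maps between discrete $\Einf$-rings are just ring homomorphisms.
It remains to translate this into a statement about functors.

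Put $\mathcal C = \SH(\F_p)_{(p)}$.
As $\1 \in \SH(\F_p)$ is compact, $R_{(p)}$ is the endomorphism ring of the unit of $\mathcal C$.
The following spaces are therefore equivalent:
\begin{enumerate}
\item[(a)] $\Einf$-maps $H\Z_{(p)} \to R_{(p)}$;
\item[(b)] colimit-preserving symmetric monoidal functors $\Mod_{H\Z_{(p)}} \to \mathcal C$;
\item[(c)] symmetric monoidal functors $\FFree_{\Z_{(p)}} \to \mathcal C$ which preserve finite sums;
\item[(d)] symmetric monoidal extensions of $c_{\Spec \F_p}$ to $\FFree_{\Z_{(p)}}$.
\end{enumerate}
Indeed, (a) and (b) agree by the universal property of module categories \cite[\S4.8.5]{HA}.
Next, (b) and (c) agree because $\Mod_{H\Z_{(p)}}$ is obtained from $\FFree_{\Z_{(p)}}$ by freely adjoining sifted colimits and then stabilizing \cite[\S\S4.8.1, 4.8.2, 7.1.1]{HA}.
Finally, a functor as in (c) restricts to a sum-preserving symmetric monoidal functor on $\Span(\Fin)$, and this has a contractible space of identifications with $c_{\Spec \F_p}$.
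Conversely, any extension as in (d) preserves finite sums, because the composite \eqref{eq:chain} is essentially surjective and preserves them.

So (d) is contractible.
For an arbitrary $\F_p$-scheme $S$, compose the unique extension with the base change functor $\mathcal C \to \SH(S)_{(p)}$.
The result is symmetric monoidal and preserves finite sums, so its restriction along \eqref{eq:chain} is canonically $c_S$.
\end{proof}

\begin{rmk}
The endomorphisms $\phi_E$ of Lemma \ref{lem:identity} are defined for presheaves.
Their construction does not pass to $\SH(\F_p)$, as Frobenius is not invertible on $T$.
This is why we work with $S^1$-spectra and use Theorem \ref{thm:levine}(2).
\end{rmk}

\section{Complement: a variant without Levine's theorem}\label{sec:complement}
Nothing in this section is needed above.
We show that Proposition \ref{prop:key} also produces an $\Einf$-map $H\Z_{(p)} \to R_{(p)}$, and so an extension of every $c_S$, without Theorem \ref{thm:levine}.
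This variant does not give uniqueness.
It is modelled on the birational treatment of framed Hilbert schemes by Bachmann and Elmanto \cite[Theorem 4.1]{BE}.

We use the external input from which \cite{Bachmann} also starts.
Finite \'etale transfers define sum-preserving symmetric monoidal functors $\Span(\FEt_X) \to \SH(X)$, natural in $X$; see \cite[\S4.3.15]{EHKSY} and \cite[Theorem 18]{Hoyois}.
On endomorphisms of the unit they give a map
\[ \chi\colon \FEt^\simeq \to \Omega^\infty\omega^\infty\1 \]
of presheaves of $\Einf$-semirings on $\Sm_k$, in the sense of \cite{GGN}.
Here $\FEt^\simeq(X)$ is the groupoid of finite \'etale $X$-schemes.

Let $L_\bir$ be the localization of presheaves of spaces on $\Sm_k$ at the motivic equivalences and the dense open immersions.
Both classes are stable under products with smooth schemes.
So $L_\bir$ preserves finite products, and hence $\Einf$-semirings.

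\begin{lem}\label{lem:bir}
The degree map from $\FEt^\simeq$ to the constant sheaf $\NN$ is an $L_\bir$-equivalence.
\end{lem}
\begin{proof}
Up to Zariski sheafification, this map is the coproduct of the maps $M_n \to *$, where $M_n$ classifies finite \'etale algebras of degree $n$.
Let $V \to M_n$ classify such an algebra together with an element, and let $U \subset V$ be the locus where the element generates the algebra.

After pullback along any $X \to M_n$ with $X \in \Sm_k$, the map $V_X \to X$ is a vector bundle and $U_X \subset V_X$ is open.
It is dense, because in each geometric fiber it consists of the $n$-tuples with distinct entries.
So $U_X \to X$ is an $L_\bir$-equivalence.
By universality of colimits, so is $U \to M_n$.
But the characteristic polynomial identifies $U$ with the scheme of separable monic polynomials of degree $n$.
This is a dense open subscheme of $\A^n$, so $L_\bir M_n \simeq L_\bir U \simeq *$.
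\end{proof}

Let $\omega^\infty\1 \to B$ be the localization in $\SHS(k)$ which kills the $1$-effective objects.
These form a tensor ideal, so this is a map of presheaves of $\Einf$-rings.
Its fiber is $1$-effective.
By Proposition \ref{prop:key}, the map $R \to \Gamma B$ is thus an equivalence modulo $p$.

If $W \subset X$ is a dense open subscheme, then $[X]/[W]$ is $1$-effective: stratify the complement by smooth subschemes with trivial normal bundles, and apply homotopy purity \cite[Theorem 3.2.23]{MV}.
Hence $\Omega^\infty B$ is $L_\bir$-local.
From $\chi$ and Lemma \ref{lem:bir} we obtain maps of presheaves of $\Einf$-semirings
\[ \NN \to L_\bir\NN \simeq L_\bir\FEt^\simeq \to \Omega^\infty B. \]
Evaluating at $\Spec \F_p$ and group completing gives an $\Einf$-map $H\Z \to \Gamma B$.
By Lemma \ref{lem:lift}, its $p$-localization lifts to the desired map $H\Z_{(p)} \to R_{(p)}$.

\end{document}
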